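# SUBTREE PRUNE AND REGRAFT: AN INVARIANCE PRINCIPLE AND AN ENTROPY TEST FOR COMPACTNESS

Claude

*Autonomous unpublished manuscript*

We prove that the subtree prune and regraft (SPR) chain on binary trees converges, after rescaling, to the real tree-valued process that Evans and Winter obtained from a Dirichlet form. The limit is constructed pathwise from every weighted compact real tree, and convergence in the Gromov–Prohorov topology holds whenever the initial trees converge to such a tree.

The corresponding statement for the weighted Gromov–Hausdorff topology is false, because a compact tree can become unbounded immediately. We find the sharp integral test on covering numbers that excludes this, and prove convergence in that topology when the test holds uniformly. We also show that the minimal and maximal Dirichlet forms coincide and that the stationary process is ergodic.

**1. Introduction.** Algorithms for reconstructing phylogenies commonly explore the set of binary trees by random rearrangements. In an SPR move, an edge $e$ and a different edge $f$ are selected. The endpoint of $e$ on the side of $f$ is taken out of its position and inserted into $f$, carrying with it the edge $e$ and everything beyond. The *SPR chain* selects the ordered pair $(e,f)$ uniformly at each step.

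Evans and Winter [10] introduced a continuum version of this chain (see also Chapter 9 of [8]). Its state is a compact real tree with a probability measure $\nu$. With $\mu$ denoting length measure, a subtree is cut off at $u$ and reattached at $v$ at rate $\mu(du)\nu(dv)$. Their main result, Theorem 7.3 of [10], is that a Dirichlet form with these rates corresponds to a recurrent Hunt process, symmetric with respect to the law $\mathbf P$ of the Brownian continuum random tree. This determines the process only outside an unspecified exceptional set of initial trees. They left open whether it is the limit of the SPR chains, and to our knowledge the question has remained open.

We answer it here. In Section 3 we construct a process $X$ from every weighted real tree whose weight has a finite first moment. The rescaled chains converge to $X$, as processes in the Gromov–Prohorov topology, as soon as their initial states converge to such a tree (Theorem 6.1).

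The topology of [10] is stronger, and there the answer depends on the initial trees. Let $N(T,\varepsilon)$ be the least number of sets of diameter at most $\varepsilon$ that cover $T$. The process started from $T$ stays compact if
$$\int_0^{1/2}\frac{\log N(T,\varepsilon)}{\log(1/\varepsilon)}\,d\varepsilon<\infty,$$
and every growth rate of the covering numbers that violates this test admits a tree that is unbounded at all positive times (Theorem 5.2). The test is thus sharp among conditions on covering numbers. We do not claim that it is necessary for each individual weighted tree. When it holds uniformly for the initial trees, the chains converge in the topology of [10].

In particular, the stationary chain with $n$ leaves, edges of length $(2n)^{-1/2}$ and $\sqrt{2n}$ steps per unit time converges in that topology (Corollary 6.3). Section 7 identifies the limit with the Evans–Winter process, up to a factor 2 in time that comes from the normalization of their form. Section 8 proves ergodicity.

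Informally, the construction works as follows. Moves change the metric but preserve length and weight, so all cuts and targets can be drawn in advance on the initial tree. A finite subtree that contains the targets of all its own cuts evolves autonomously, through finitely many moves. A subcritical branching argument shows that such subtrees are plentiful.

This is a graphical construction in the spirit of Harris [13]. Consistent Poisson constructions on finite subtrees were used for root growth with regrafting in [9]. The cuts alone form the fragmentation of Aldous and Pitman [4], and limit theorems for pruning without regrafting are in [15]. We also use Dudley's chaining method [7], the polynomials of [12] and Nelson's analytic vectors [16]. Noncompactness caused by long branches landing on one another occurs for line-breaking constructions in [5]. Scaling limits of other chains with the continuum random tree as equilibrium are studied in [6, 11, 14].

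**2. Weighted $\mathbb R$-trees.** A *weighted tree* $(T,d,\nu)$ is a complete separable $\mathbb R$-tree with a Borel probability measure. Its length measure $\mu$ is carried by the *skeleton*, the union of the open arcs. The *span* of finitely many points is the union of the arcs between them, and we call such a set a *finite subtree*.

Let $\mathbf T^{\rm wt}$ be the space of compact weighted trees, up to weight-preserving isometry. Write $\Delta(T,T')$ for the infimum of those $\varepsilon$ for which there are measurable $\varepsilon$-isometries in both directions, each pushing one weight to within Prohorov distance $\varepsilon$ of the other. By Lemma 2.3 and Theorem 2.5 of [10], $\mathbf T^{\rm wt}$ is complete and separable for a metric comparable to $\Delta^{1/4}$.

Let $\mathbf T^1$ be the space of weighted trees with $\iint d(x,y)\nu(dx)\nu(dy)<\infty$. Here two trees are identified if there is a weight-preserving isometry between the supports of their weights. We give $\mathbf T^1$ the Gromov–Prohorov metric $d_{\rm GP}$. Convergence in this metric is equivalent to convergence in law of the matrix of distances between independent samples from the weight [12].

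We use two elementary facts. First, let $S$ be a closed subtree of $T$ with a weight $\nu'$, and suppose that the Prohorov distance satisfies $d_{\rm P}(\nu,\nu')\le\varepsilon$. Then
$$d_{\rm GP}(T,S)\le\varepsilon,\qquad\text{and}\qquad \Delta(T,S)\le2\varepsilon\ \text{ if $T$ is compact and $S$ is $\varepsilon$-dense}.\tag{2.1}$$
For the second bound, use the inclusion and the nearest-point projection.

Second, the span of $z_0,\dots,z_k$, weighted uniformly on a specified subfamily of these points, is a continuous $\mathbf T^{\rm wt}$-valued function of $(d(z_i,z_j))$. Indeed, the points of $[z_0,z_i]$ and $[z_0,z_j]$ at distances $h$ and $h'$ from $z_0$ are at distance
$$h+h'-\min\{2h,\ 2h',\ d(z_0,z_i)+d(z_0,z_j)-d(z_i,z_j)\}.\tag{2.2}$$

For $u,v\in T$, put $S^{u,v}:=\{w:u\in\,]v,w[\,\}$. The *move* $(u,v)$ replaces $d$ by the metric $d^{(u,v)}$ that agrees with $d$ on $S^{u,v}$ and on its complement, and satisfies
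$$d^{(u,v)}(x,y)=d(x,u)+d(v,y),\qquad x\in S^{u,v},\ y\notin S^{u,v}.\tag{2.3}$$
As in [10], the resulting weighted tree is denoted by $\Theta(T,u,v)$. The underlying set, the length measure and the weight are unchanged, and so are the degrees of all points other than $u$ and $v$.

LEMMA 2.1. *Let $K$ be a finite subtree. If $u\notin K$, then $d^{(u,v)}=d$ on $K$. If $u,v\in K$, then $(K,d^{(u,v)})$ is the result of performing the move in $K$. In both cases $K$ remains a finite subtree.*

PROOF. In the first case $K$ lies in one component of $T\setminus\{u\}$, so it is contained in $S^{u,v}$ or disjoint from it. In the second case the arcs from $v$ to points of $K$ lie in $K$, so $S^{u,v}\cap K$ is the set pruned in $K$. □

Given an unrooted binary tree $B$ and $a>0$, let $aB$ be the $\mathbb R$-tree with edges of length $a$ and the uniform weight on the vertices.

LEMMA 2.2. *Every element of $\mathbf T^{\rm wt}$ or $\mathbf T^1$ is a limit, in that space, of trees $(2n)^{-1/2}B_n$, where $B_n$ is binary with $n$ leaves.*

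PROOF. By (2.1) and a small perturbation, finite binary $\mathbb R$-trees weighted on their leaves are dense in both spaces. In such a tree, replace each edge of length $\ell$ by a path of $\lceil\ell\sqrt{2n}\rceil$ edges, and attach a leaf to each interior vertex of the path. Replace the original leaves by balanced binary trees that share the remaining $n-O(\sqrt n)$ leaves in proportion to the weight. These have height $O(\log n)$, so the rescaled trees converge. A diagonal argument finishes the proof. □

Finally, let $\mathbf P$ be the law of the weighted tree coded by twice a standard Brownian excursion. We need the following results of Aldous [2, 3].

(a) Almost surely the weight is diffuse, has full support and is carried by the leaves.

(b) The span of $k\ge2$ independent samples from the weight is a binary tree with those points as leaves. Its shape is uniform and independent of its edge lengths, which have a strictly positive joint density on $]0,\infty[^{2k-3}$. If $L_k$ is its total length, then $(L_k^2/2)_{k\ge2}$ are the arrival times of a unit rate Poisson process.

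(c) If $B_n$ is uniform among binary trees with $n$ labeled leaves, then the law of $(2n)^{-1/2}B_n$ converges to $\mathbf P$ on $\mathbf T^{\rm wt}$.

**3. A Poisson construction.** Fix a weighted tree $T$ with finite first moment and a root $\rho\in T$. Let $\Pi$ be a Poisson process on $\mathbb R_+\times T\times T$ with intensity $ds\,\mu(du)\,\nu(dv)$. A point $(s,u,v)$ has *cut* $u$ and *target* $v$. The notation $[\rho,x]$ always refers to an arc of the initial tree.

Fix a horizon $t$ and consider only points with $s\le t$. A finite subtree is *stable* if it contains finitely many cuts and contains their targets. On a stable subtree, define $d_s$ for $s\le t$ by performing, in time order, the moves with cuts in that subtree up to time $s$. By Lemma 2.1, these metrics agree on nested stable subtrees. A nonempty intersection of two stable subtrees is stable, so $d_s(x,y)$ does not depend on which stable subtree containing $x$ and $y$ is used.

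Say that $p=(s,u,v)$ *touches* a set if $u$ belongs to it, and put $C(p):=[\rho,v]$. For a finite subtree $K\ni\rho$, let $\Pi(K)$ be the smallest set of points that contains every point touching
$$H(K):=K\cup\bigcup_{p\in\Pi(K)}C(p).\tag{3.1}$$
We call $H(K)$ the *hull* of $K$. It is stable if $\Pi(K)$ is finite. Note that $\Pi(K\cup K')=\Pi(K)\cup\Pi(K')$.

LEMMA 3.1. *There is a constant $c=c(T,\rho,t)$ such that, for each finite subtree $K\ni\rho$, the set $\Pi(K)$ is almost surely finite and $\mathbb E\mu(H(K))\le2\mu(K)+c$.*

PROOF. By dominated convergence along the spans of a dense sequence, there is a finite subtree $K_0\ni\rho$ with $t\int d(v,K_0)\nu(dv)\le\frac12$. Put $A_0:=K\cup K_0$. Let $A_{i+1}$ be the union of the arcs $C(p)$ over the points touching $A_i$, with $A_0\cup\dots\cup A_i$ removed.

The sets $A_i$ are disjoint. Hence, given the earlier stages, the points touching $A_i$ are Poisson with the original intensity. A target $v$ adds length at most $d(v,K_0)$, so $\mathbb E\mu(A_{i+1})\le\frac12\mathbb E\mu(A_i)$. The expected total length is therefore at most $2\mu(A_0)$, and the expected number of points is at most $2t\mu(A_0)$. □

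Let $G$ be the set of $x\in T$ such that $\Pi([\rho,x])$ is finite for every horizon. The exploration above is jointly measurable in $x$ and $\Pi$, so $\nu(G)=1$ almost surely by Fubini's theorem. Fix a countable dense set $Y\subseteq T$. Almost surely $G$ contains $G_0:=\bigcup_{y\in Y}[\rho,y]$, and hence the skeleton. It then contains all targets, because a target belongs to the hull of the arc leading to its cut.

It follows that each finite subset of $G$ lies, for each horizon, in a stable subtree contained in $G$. Thus $d_s$ is a tree metric on $G$ for all $s\ge0$. Let $X_s$ be the completion of $(G,d_s)$, with the weight $\nu$.

THEOREM 3.2. *For every weighted tree $T$ with finite first moment, $X$ is a càdlàg $\mathbf T^1$-valued process with $X_0=T$ and no fixed discontinuities. Given the points of $\Pi$ up to time $s$, the process $(X_{s+r})_{r\ge0}$ has the law of the process constructed from $X_s$.*

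PROOF. Define a metric on $G$ by
$$D(x,y):=\sup_{s\le t}d_s(x,y).\tag{3.2}$$
An arc without cuts is stable, and $D=d$ on it. For $x\in G$, the arc $[\rho,x]$ has finitely many cuts and is therefore $D$-separable. If $x\notin G_0$, then $x$ is not a cut, so it is a $D$-limit of points of $[\rho,x[\,\subseteq G_0$. Hence $(G,D)$ is separable and $G_0$ is dense in it. In particular, $\nu$ is a Borel measure on each $X_s$, and the choice of root is immaterial. Since $D(\rho,x)\le\mu(H([\rho,x]))$, Lemma 3.1 gives $\mathbb E\int D(\rho,x)\nu(dx)<\infty$. Thus $X_s\in\mathbf T^1$ for all $s\le t$.

Let $z_1,z_2,\dots$ be independent samples from $\nu$, and let $\nu_m$ be the empirical measure of the first $m$. Almost surely $\nu_m\to\nu$ in the Prohorov metric of $D$, which dominates that of each $d_s$. The hull of the span of $\rho,z_1,\dots,z_m$, with metric $d_s$ and weight $\nu_m$, is a right-continuous step function of $s$ with no fixed jump times. By (2.1), these step functions converge to $X$ uniformly on $[0,t]$. Their left limits converge in the same way, to the trees obtained by omitting any move at time $s$. This proves the path properties.

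The hulls of the arcs $[\rho,y]$, $y\in Y$, have a connected union that is dense in $X_s$. This union therefore contains the skeleton of $X_s$, and so the length measure of $X_s$ is $\mu$. Given the past, the points after time $s$ thus form the Poisson process required for $X_s$. A subtree stable for the horizon $s+r$ is stable for the shifted process with horizon $r$, and both constructions perform the same moves on it. The skeleton is dense in each construction, so the completions agree. □

**4. Chains on binary trees.** Let $B$ be a binary tree with $n\ge4$ leaves and vertex set $V$, and let $a>0$. We run the SPR chain in continuous time with $(2n-3)a$ steps per unit time, so that each edge is cut at a rate equal to its length $a$. We call the resulting $\mathbf T^{\rm wt}$-valued process the *rescaled chain from $aB$*, and again write $d_s$ for its metric.

The vertices keep their identities under SPR moves. Choosing $(e,f)$ is the same as choosing an internal vertex $x$, an edge $f$, and one of the two branches at $x$ that do not contain $f$. The vertex $x$ is inserted into $f$ and carries the chosen branch along, and its other two former neighbors are joined. Nothing changes if $f$ is incident to $x$. Every other move is undone by sending $x$, with the same branch, to the newly joined edge. Hence the uniform distribution is invariant.

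Fix a root $\rho\in V$. At any time, each $w\ne\rho$ names an edge, the first edge on the current path from $w$ to $\rho$. We can therefore drive the chain by a Poisson process of points $(s,x,w)$ with rate $a/(n-2)$ for each $(x,w)\in V^2$, together with fair choices of branch. A point is *void*, and has no effect, if $x$ is a leaf, if $w=\rho$, or if the edge named by $w$ is incident to $x$. Each vertex occurs in each of the two coordinates at rate $c_na$, where
$$c_n:=\frac{2n-2}{n-2}\le3,\qquad c_n\to2.$$

Fix a horizon $t$. Say that $p=(s,x,w)$ *touches* a set if $x$ or $w$ belongs to it, and put $C(p):=\{x\}\cup[\rho,w]$. For a connected set of vertices $K\ni\rho$, define $\Pi(K)$ as in (3.1). Let $H_s(K)$ consist of $K$, the vertices of $[\rho,w]$ for all points of $\Pi(K)$, and the vertices $x$ of the nonvoid points of $\Pi(K)$ up to time $s$. Again $H_s(K\cup K')=H_s(K)\cup H_s(K')$.

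LEMMA 4.1. *For $s\le t$, the set $H_s(K)$ is connected in the tree at time $s$.*

PROOF. This is clear at time $0$. Consider a nonvoid point $(s,x,w)$. If it is not in $\Pi(K)$, then $x,w\notin H_{s-}(K)$, and no edge within that set is altered.

If it is in $\Pi(K)$, then $w,\rho\in H_{s-}(K)$, so the edge $f$ named by $w$ has both ends in this set. If $x\notin H_{s-}(K)$, the move merely subdivides $f$. Otherwise, consider the three branches at $x$. The part of the set in the carried branch stays attached to $x$, and the parts in the other two branches are joined to each other. In either case $H_s(K)$ is connected. □

Now let $T_n=a_nB_n$, where $B_n$ has $n$ leaves and $a_n\to0$. Here and below, $n$ may run through a subsequence. Let $T$ have finite first moment. Suppose that $(z_j^n)_{j\ge0}$ are random vertices of $T_n$ and $(z_j)_{j\ge0}$ are random points of $T$, whose distance matrices converge in finite-dimensional distributions. Suppose also that, for some $k$, the terms with $j>k$ are independent samples from the respective weights, independent of the earlier terms. Let $K_n$ and $K$ be the spans of the terms with $j\le k$, rooted at $z_0^n$ and $z_0$. The driving Poisson processes are taken independent of these first $k+1$ terms.

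PROPOSITION 4.2. *There is a coupling with a stable subtree $R\supseteq K$ and a finite list of marked points of $R$, beginning with $z_0,\dots,z_k$, that span $(R,d_s)$ for every $s\le t$, such that the following holds. With probability tending to one, $H_s(K_n)$ is spanned for every $s\le t$ by a corresponding list of marked vertices, beginning with $z_0^n,\dots,z_k^n$. The distances between these vertices converge in probability, uniformly in $s\le t$, to those between the marked points.*

PROOF. We first couple the explorations. Obtain $\Pi$ from a Poisson process of twice the intensity by tossing a fair coin for each point and keeping the heads. Let $R_j$ be the span of $z_0,\dots,z_j$, with length $\lambda_j$. Let $\gamma$ map $]\lambda_{j-1},\lambda_j]$ onto $R_j\setminus R_{j-1}$ at unit speed, moving away from the root. Take an independent Poisson process of intensity 2 on $]0,\infty[\,\times[0,t]$, with points $(q_i,s_i)$ ordered so that $q_1<q_2<\cdots$. Put
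$$r:=\min\{i\ge0:q_{i+1}>\lambda_{k+i}\},\qquad u_i:=\gamma(q_i),\quad v_i:=z_{k+i}\quad(i\le r).$$
This amounts to scanning $K$ for cuts, revealing an independent target whenever a cut is found, and appending the new arc to the set still to be scanned. So $R:=R_{k+r}$, with the points $(s_i,u_i,v_i)$, has the law of the hull of $K$ and its points in the doubled process. Lemma 3.1, applied with horizon $2t$, gives $r<\infty$.

Do the same in $T_n$, with $2q_i/c_n$ in place of $q_i$. Let $x_i$ be the vertex naming the edge at that position, and put $w_i:=z^n_{k+i}$. This produces a subtree $R^n$ and reveals exactly the points whose first vertex lies in $R^n\setminus\{\rho\}$. Generate all unrevealed points independently.

By Skorohod's representation, we may assume that the distance matrices of the $z^n_j$ converge almost surely. Almost surely no $q_i$ equals any $\lambda_j$, and the $u_i$ are distinct points of degree two in $R$, different from the $z_j$. Hence, for large $n$, the discrete exploration also stops after $r$ points. Mark $z_0,\dots,z_{k+r},u_1,\dots,u_r$, and mark their discrete counterparts. By (2.2), the initial distances between marks converge. Each leaf or branch point of $R^n$ is a median of three of the $z_j^n$, so each $x_i$ has degree two in $R^n$ for large $n$.

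Next consider the remaining discrete points. With probability tending to one, the root is neither the first vertex of a point nor one of the $w_i$. Call a point *extra* if $x\notin R^n$ and $w\in R^n$. Given the exploration, the number of extra points is Poisson with mean at most $3ta_n\#R^n$, where $\#$ counts vertices. This mean stays bounded.

The revealed points do not touch vertices outside $R^n$. So the conditional expected number of extra points whose vertex $x$ is touched by another point is at most $(3ta_n\#R^n)(6ta_n)$, which tends to zero. With probability tending to one, then, $\Pi(K_n)$ consists of the $r$ revealed points and the extra points, and each extra point at most subdivides an edge of $H_s(K_n)$. These subdivisions change no degrees and have total length $o(1)$ in probability.

We now pass through the times $s_i$ in increasing order and check that three properties persist:

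- the marks span both trees;
- the distances between marks converge;
- each unused $u_i$ or $x_i$ has degree two in its subtree.

Just before $s_i$, the point $u_i$ is at positive distance from every other mark. Marks $y,y'$ on the same side of it satisfy a strict triangle inequality through $u_i$. Their counterparts are therefore on the same side of $x_i$, with probability tending to one. Both sides of $x_i$ contain marks, because the marks span. Hence $u_i$ and $x_i$ induce the same partition of the other marks. Also, the edge named by $w_i$ is not incident to $x_i$.

Let $x'$ be the neighbor of $x_i$ toward $w_i$. Exactly one of the other two branches at $x_i$ meets $H_{s_i-}(K_n)$. Carry that branch if the $i$th coin shows heads, and the other branch if it shows tails. This is a fair choice given the Poisson points and the past, as required. Then transfer the mark of $x_i$ to $x'$.

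On heads, the distances between marks change according to (2.3), up to $O(a_n)$. The only possible new leaves of the two subtrees are $u_i$ and $x'$, and both are marked. On tails, there is no move in $R$. In $H_s(K_n)$ a vertex of degree two is suppressed and an edge is subdivided, so distances change by $O(a_n)$. In both cases the unused $x_j$ keep their degrees, since their distances from $x_i$ have positive limits. This completes the induction. □

**5. An entropy test for compactness.** For a compact tree $T$ and $0<\delta\le\frac12$, put
$$I(T,\delta):=\int_0^\delta\frac{\log N(T,\varepsilon)}{\log(1/\varepsilon)}\,d\varepsilon.$$
The next lemma covers both $X$ and the rescaled chain. For $X$ we write $H_s(K):=H(K)$. For the chain from $T=aB$, points of the tree are understood to be vertices, and $\mu$ is $a$ times counting measure.

LEMMA 5.1. *Let $J\ge1$ be an integer with $2^{J/2}\ge12et$, and let $K\ni\rho$ be a $2^{-J}$-dense finite subtree of the compact tree $T$. With probability at least $1-2^{1-J}$, for all $s\le t$ every point of the tree at time $s$ is within distance*
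$$48\,\big(2^{-J}+I(T,2^{-J})\big)$$
*of $H_s(K)$.*

PROOF. Let $K'\ni\rho$ be an $h$-dense finite subtree, fix $z\in T$, and put $K'':=K'\cup[\rho,z]$. We claim that for integers $k\ge1$,
$$\mathbb P\Big\{\sup_{s\le t}\ \sup_{y\in H_s(K'')}d_s(y,H_s(K'))>2hk\Big\}\le(12eth)^k.\tag{5.1}$$
In the discrete case we may assume $h\ge a$, since otherwise $K'=V$.

First reveal $\Pi(K')$. Next reveal the new points touching $[\rho,z]\setminus K'$. Then, for each new point $p$ in turn, reveal the new points touching $C(p)\setminus K'$. Each set examined has measure at most $2h$. Given the past, the number of points it yields is therefore Poisson with mean at most $12th$.

If $Z$ is the total number of new points, then $Z\ge k$ requires the first $k$ examinations to yield at least $k$ points. Thus
$$\mathbb P\{Z\ge k\}\le\frac{(12thk)^k}{k!}\le(12eth)^k.$$
The set $H_s(K'')$ is connected at time $s$, and $\mu(H_s(K'')\setminus H_s(K'))\le h+2hZ$. This proves (5.1).

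Write $N_j:=N(T,2^{-j})$ and put $K_J:=K$. For $j>J$, let $K_j$ be spanned by $\rho$ and a $2^{-j}$-dense set of at most $N_j$ points. Apply (5.1) to $K_j$ and each point chosen for $K_{j+1}$, with $h=2^{-j}$ and
$$k=k_j:=2+\lceil2j^{-1}\log_2N_{j+1}\rceil.$$
Except with probability $N_{j+1}2^{-jk_j/2}\le2^{-j}$, the set $H_s(K_{j+1})$ lies within $2^{1-j}k_j$ of $H_s(K_j)$ for all $s\le t$.

On $]2^{-j-2},2^{-j-1}]$, the integrand of $I$ is at least $(3j)^{-1}\log_2N_{j+1}$. Therefore
$$\sum_{j\ge J}2^{1-j}k_j\le12\cdot2^{-J}+48\,I(T,2^{-J}).$$
Finally, $\bigcup_jK_j$ is all of $V$ in the discrete case. In the continuum it contains the skeleton of $T$, and so is dense in every $X_s$. □

THEOREM 5.2. (i) *If $T\in\mathbf T^{\rm wt}$ and $I(T,\frac12)<\infty$, then almost surely all the trees $X_s$ are compact. The process $X$ is càdlàg in $\mathbf T^{\rm wt}$ and has no fixed discontinuities.*

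(ii) *Let $M:\,]0,\frac12]\to[1,\infty[$ be nonincreasing, with*
$$\int_0^{1/2}\frac{\log M(\varepsilon)}{\log(1/\varepsilon)}\,d\varepsilon=\infty.$$
*There is $T\in\mathbf T^{\rm wt}$ with $N(T,\varepsilon)\le3M(\varepsilon)/\varepsilon$ for $\varepsilon\le\frac12$ such that, almost surely, the weight of $X_s$ has unbounded support for every $s>0$.*

A factor of order $1/\varepsilon$ in (ii) is unavoidable, since every nontrivial tree contains an arc. It does not affect the test.

PROOF. (i) For each $J$, take a $2^{-J}$-dense finite subtree containing $\rho$ and the samples $z_1,\dots,z_J$ from the proof of Theorem 3.2. Its hull, with metric $d_s$ and weight $\nu_J$, is a step process in $\mathbf T^{\rm wt}$. By Lemma 5.1 and the Borel–Cantelli lemma, these hulls converge to $X_s$ in Hausdorff distance, uniformly in $s\le t$. Hence each $X_s$ is compact. By (2.1), the step processes converge uniformly in the complete space $\mathbf T^{\rm wt}$.

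(ii) Put $m_0:=0$ and $m_j:=\log_2M(2^{-j})$ for $j\ge1$. The hypothesis gives $\sum_j2^{-j}m_j/j=\infty$. This sum is at most $2\sum_j2^{-j}(m_j-m_{j-1})/j$. Hence the integers
$$b_j:=\min\Big\{2^j,\Big\lfloor\frac{m_j-m_{j-1}}{8j}\Big\rfloor\Big\}$$
satisfy $\sum_j2^{-j}b_j=\infty$. Let $\ell_1\ge\ell_2\ge\cdots$ list $b_j$ copies of $2^{-j-1}$ for each $j$. Then $\ell_r\le1/r$ and $\sum_r\ell_r=\infty$. Put $n_r:=\prod_{i\le r}\ell_i^{-4}$.

Let $T$ be the star with center $\rho$ and, for each $r\ge1$, with $n_r$ legs of length $\ell_r$. Call these the legs of *generation* $r$, and give each of their tips the mass $1/(r(r+1)n_r)$. This is a compact weighted tree.

To bound its covering numbers, let $j$ be the largest integer with $2^{-j}>\varepsilon$. A generation with $\ell_r>\varepsilon/2$ satisfies
$$\log_2n_r\le4\sum_{i\le j}(i+1)b_i\le m_j\le\log_2M(\varepsilon).$$
Since $n_{r+1}\ge2n_r$, there are at most $2M(\varepsilon)$ legs in such generations. Each is covered by at most $1/\varepsilon$ sets of diameter at most $\varepsilon$, and one further set covers all the other legs. This gives the stated bound.

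Fix an integer horizon $q\ge1$. Say that a leg of generation $r+1$ *follows* a given leg of generation $r$ if it has exactly one cut up to time $q$, and this cut occurs before time $1/q$, lies in the half nearer to $\rho$, and has the tip of the given leg as its target. These events are independent over the legs of generation $r+1$. Their probabilities sum to
$$n_{r+1}\,e^{-q\ell_{r+1}}\,\frac{\ell_{r+1}}{2q}\,\frac1{r(r+1)n_r}\ge\kappa r,\qquad\kappa:=\frac{e^{-q}}{2q}.$$
Start from a fixed leg of generation $r_0$. Different generations are independent. So, with probability at least $1-q\ell_{r_0}-\sum_{r\ge r_0}e^{-\kappa r}$, this leg is uncut and begins an infinite sequence of legs, each following the previous one. Letting $r_0\to\infty$, we see that such a sequence exists almost surely.

Let $y_{r_0},y_{r_0+1},\dots$ be its tips. The legs of any initial segment of the sequence form a stable subtree. When leg $i$ is cut, the part of this subtree beyond the cut contains only pieces of legs with index at least $i$. That part is therefore moved onto $y_{i-1}$. Consequently, for $1/q\le s\le q$,
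$$d_s(y_{r_0},y_r)\ge\tfrac12\sum_{r_0<i\le r}\ell_i\longrightarrow\infty.$$
The tips are atoms of the weight, and $q$ is arbitrary. □

REMARK 5.3. The proof of unboundedness also applies to $\ell_r=1/r$. Thus the star with $(r!)^4$ legs of length $1/r$ for each $r$ is an explicit example.

**6. Limit theorems.** Convergence of processes means weak convergence in the Skorohod topology on càdlàg paths indexed by $\mathbb R_+$.

THEOREM 6.1. *Let $X^n$ be the rescaled chain from $T_n=a_nB_n$, where $B_n$ has $n$ leaves and $a_n\to0$. Let $X$ be the process from $T$.*

(i) *If $T_n\to T$ in $\mathbf T^1$, then $X^n$ converges to $X$ as a $\mathbf T^1$-valued process.*

(ii) *If $T_n\to T$ in $\mathbf T^{\rm wt}$ and*
$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}I(T_n,\delta)=0,\tag{6.1}$$
*then $I(T,\frac12)<\infty$ and $X^n$ converges to $X$ as a $\mathbf T^{\rm wt}$-valued process.*

(iii) *There is no limit tree for which (6.1) can be omitted. For every $T\in\mathbf T^{\rm wt}$ and $t>0$, there are $T_n=(2n)^{-1/2}B_n$ converging to $T$ in $\mathbf T^{\rm wt}$ with $\operatorname{diam}X^n_t\to\infty$ in probability.*

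PROOF. (i) Fix $t$ and $m$. Apply Proposition 4.2 with $k=2m$ and all points sampled independently from the weights. Let $\nu_m$ and $\nu_m'$ be the empirical measures of $z_1,\dots,z_m$ and $z_{m+1},\dots,z_{2m}$. Let $W$ be the Kantorovich distance for the metric $D\wedge1$, with $D$ as in (3.2). A superscript $n$ denotes the corresponding discrete objects. By the proposition and (2.2),
$$\sup_{s\le t}\Delta\big((H_s(K_n),d_s^n,\nu_m^n),(R,d_s,\nu_m)\big)\to0\quad\text{in probability}.\tag{6.2}$$

The quantity $W(\nu'_m,\nu_m)$ is a bounded continuous function of the matrix $(D(z_i,z_j))$. Convexity, followed by the proposition, gives
$$\limsup_n\mathbb EW^n(\nu^n,\nu^n_m)\le\lim_n\mathbb EW^n(\nu_m^{\prime\,n},\nu_m^n)=\mathbb EW(\nu'_m,\nu_m)\le2\,\mathbb EW(\nu,\nu_m).\tag{6.3}$$
The right-hand side tends to zero as $m\to\infty$, because $(G,D)$ is separable. For every $s\le t$, the Prohorov distance for $d_s$ is at most $W^{1/2}$, and likewise for the chain.

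Now let $\varepsilon>0$, and take first $m$ and then $n$ large. By (2.1), (6.2) and (6.3), the coupling satisfies $\sup_{s\le t}d_{\rm GP}(X^n_s,X_s)\le\varepsilon$ with probability at least $1-\varepsilon$. This proves (i).

(ii) For each $\varepsilon$ we have $N(T,2\varepsilon)\le N(T_n,\varepsilon)$ for large $n$. So $I(T,\frac12)<\infty$ by Fatou's lemma.

Choose measurable $o(1)$-isometries $f_n$ from $T$ to the vertices of $T_n$ with $d_{\rm P}((f_n)_*\nu,\nu^n)\to0$. Samples $z$ from $\nu$ and $z^n$ from $\nu^n$ can then be coupled so that the distance from $f_n(z)$ to $z^n$ tends to zero in probability. We may therefore repeat the proof of (i) after adding to the initial lists a finite $2^{-J-1}$-dense subset of $T$ and its image under $f_n$.

For large $n$, both $K_n$ and $K$ are now $2^{-J}$-dense, and $R\supseteq H(K)$. By Lemma 5.1 and (6.1), we can choose $J$ so that, for all large $n$, with probability at least $1-\varepsilon$ the subtrees in (6.2) are $\varepsilon$-dense in $X_s^n$ and $X_s$ for all $s\le t$. The second bound in (2.1) completes the argument as before.

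(iii) Attach to a point of $T$ all generations $r\ge j$ of the star in Remark 5.3. Keep their masses, which sum to $1/j$, and multiply $\nu$ by $1-1/j$. The resulting trees $T^{(j)}$ converge to $T$ in $\mathbf T^{\rm wt}$. The proof of Theorem 5.2(ii) shows that the process from $T^{(j)}$ has unbounded support at time $t$.

Approximate $T^{(j)}$ as in Lemma 2.2. By (i), and lower semicontinuity of the diameter of the support under $d_{\rm GP}$, the diameters of these chains at time $t$ tend to infinity in probability. Now let $j$ tend to infinity sufficiently slowly with $n$. □

COROLLARY 6.2. *The law of the $\mathbf T^1$-valued process $X$ depends only on the class of $T$ in $\mathbf T^1$, and depends on it continuously. The process is strong Markov.*

PROOF. Suppose that $T^{(j)}\to T$ in $\mathbf T^1$, with any choice of representatives. By Lemma 2.2 and Theorem 6.1(i), we can choose $n_j\uparrow\infty$ and trees $(2n_j)^{-1/2}B_{n_j}$ within $1/j$ of $T^{(j)}$, whose chains have laws within Prohorov distance $1/j$ of the law of the process from $T^{(j)}$. These trees converge to $T$, so their chains converge to the process from $T$. This proves the first assertion.

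There are no fixed discontinuities, so the transition operators preserve bounded continuous functions. Together with right-continuity and Theorem 3.2, this gives the strong Markov property. □

COROLLARY 6.3. *Let $(B_n(k))_{k\ge0}$ be the discrete-time SPR chain started from a uniform binary tree with $n$ labeled leaves. Then*
$$\Big((2n)^{-1/2}B_n\big(\lfloor s\sqrt{2n}\rfloor\big)\Big)_{s\ge0}$$
*converges, as a $\mathbf T^{\rm wt}$-valued process, to $X$ with initial law $\mathbf P$. Moreover, $I(T,\frac12)<\infty$ for $\mathbf P$-almost every $T$, and $\mathbf P$ is invariant for $X$.*

PROOF. In a rooted compact tree, let $h(u)$ be the height of the subtree above $u$, and put $\Lambda:=\int h^2\,d\mu$. Take a maximal set of points with mutual distances greater than $\varepsilon/2$. At most one of them is within $\varepsilon/4$ of the root. The arcs of length $\varepsilon/4$ leading from the others toward the root are disjoint, and each contributes at least $\varepsilon^3/192$ to $\Lambda$. Hence
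$$N(T,\varepsilon)\le1+192\,\Lambda\,\varepsilon^{-3}.\tag{6.4}$$

Root $B_n(0)$ at leaf $n$ and order children at random. Above the root edge we see a uniform plane binary tree with $m=n-1$ leaves. The number of plane binary trees with $k$ leaves is a Catalan number $\tau_k\asymp4^kk^{-3/2}$. The expected number of vertices whose subtree has $k$ leaves is
$$(m-k+1)\frac{\tau_{m-k+1}\tau_k}{\tau_m}\le Cm^{3/2}k^{-3/2}(m-k+1)^{-1/2}.$$
Such a subtree is uniform given its size, and the second moment of its height is $O(k)$ [1]. Thus, for $T_n=(2n)^{-1/2}B_n(0)$,
$$\mathbb E\Lambda(T_n)\le C'\sum_{k=1}^mk^{-1/2}(m-k+1)^{-1/2}\le C''.$$

By fact (c) of Section 2, each subsequence has a further subsequence along which $(T_n,\Lambda(T_n))$ converges in law. Realize this convergence almost surely. Then (6.4) implies (6.1), and Theorem 6.1(ii) applies conditionally on the initial trees. This proves convergence in continuous time, and invariance passes to the limit.

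Finally, the piecewise linear time change that sends $k/\sqrt{2n}$ to the time of the $k$th step tends to the identity locally uniformly in probability, by the law of large numbers. This gives the statement in discrete time. □

**7. Dirichlet forms.** The form studied in [10] is
$$\mathcal E(f,g):=\int\mathbf P(dT)\int\mu(du)\nu(dv)\,\big(f(T')-f(T)\big)\big(g(T')-g(T)\big),\qquad T':=\Theta(T,u,v).$$
It is closed on its maximal domain $\mathcal D^*:=\{f\in L^2(\mathbf P):\mathcal E(f,f)<\infty\}$, by Lemma 7.1 of [10]. The Hunt process of Evans and Winter belongs to the domain $\mathcal D$, the closure in $\mathcal D^*$ of the bounded functions that are Lipschitz with respect to $\Delta$.

For $k\ge2$ and $x=(x_1,\dots,x_k)$, let $L_k$ be the length of the span of $x$. A *polynomial* is a function
$$\Phi(T)=\int\nu^{\otimes k}(dx)\,\varphi(T,x),$$
where $\varphi$ is a Borel function of $(d(x_i,x_j))$ with $|\varphi|\le C(1+L_k)^p$ for some $C$ and some integer $p\ge0$. Let $\Omega\Phi$ be the polynomial with integrand
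$$\Omega\varphi(T,x,x_{k+1}):=\int_{\operatorname{span}(x)}\mu(du)\,\big[\varphi(\Theta(T,u,x_{k+1}),x)-\varphi(T,x)\big].$$
By Lemma 2.1 this depends only on the distances between $x_1,\dots,x_{k+1}$, and
$$|\Omega\varphi|\le2C(1+L_{k+1})^{p+1}.\tag{7.1}$$

Polynomials belong to $L^2(\mathbf P)$ by fact (b) of Section 2. Those with bounded $\varphi$ are dense. Indeed, by fact (a), $T$ is almost surely determined by the distance matrix of an infinite sample. The conditional expectations of a bounded $f(T)$ given the finite matrices therefore converge to $f(T)$ in $L^2$, and so do their averages over the sample.

Let $\mathbf M_k$ be the measure
$$\mathbf P(dT)\,\nu^{\otimes k}(dx)\,\nu(dv)\,\mathbf 1\{u\in\operatorname{span}(x)\}\,\mu(du).$$
Its total mass is $\mathbb EL_k<\infty$.

LEMMA 7.1. *The map $\iota:(T,x,u,v)\mapsto(T',x,v,u)$ is almost everywhere an involution and preserves $\mathbf M_k$. Each polynomial $\Phi$ belongs to $\mathcal D^*$, and*
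$$\mathcal E(\Phi,g)=-2(\Omega\Phi,g)_{\mathbf P},\qquad g\in\mathcal D^*.$$

PROOF. We use the decomposition from Corollary 5.2 and the proof of Lemma 6.2(i) in [10], together with invariance under rerooting [2]. It says the following. Under $\mathbf P(dT)\mu(du)\nu(dv)$, and given their masses, the two pieces on either side of $u$ are independent rescaled continuum random trees. In the piece containing $v$, the points $u$ and $v$ are independent samples from the normalized weight.

The map $\iota$ exchanges these two samples and leaves the pieces, and the points $x_i$ in them, unchanged. It therefore preserves the measure without the indicator. Up to a null set, $u\in\operatorname{span}(x)$ means that each piece contains some $x_i$, and this event is invariant. The first assertion follows.

The difference $\varphi(T',x)-\varphi(T,x)$ vanishes unless $u\in\operatorname{span}(x)$, and is bounded by $2C(1+L_{k+1})^p$, where $x_{k+1}=v$. So $\mathcal E(\Phi,\Phi)<\infty$ by Jensen's inequality, and
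$$\mathcal E(\Phi,g)=\int\big(\varphi(T',x)-\varphi(T,x)\big)\big(g(T')-g(T)\big)\,d\mathbf M_k.$$
The term containing $g(T)$ converges absolutely by the Cauchy–Schwarz inequality, and equals $-(\Omega\Phi,g)_{\mathbf P}$. By invariance under $\iota$, the other term has the same value. □

THEOREM 7.2. (i) *The operator $\Omega$ is essentially self-adjoint on the polynomials, and $\mathcal D=\mathcal D^*$.*

(ii) *For $\mathbf P$-almost every $T$, the Hunt process of Theorem 7.3 in [10] started from $T$ has the law of $(X_{2s})_{s\ge0}$.*

PROOF. (i) Let $2A$ be the self-adjoint generator of $(\mathcal E,\mathcal D^*)$. By Lemma 7.1, $A$ extends $\Omega$. Since $L_k^2/2$ has the gamma law with parameter $k-1$, we have $\mathbb EL_k^{2q}\le(2(k+q))^q$ for integers $q\ge1$. Iterating (7.1) gives
$$\|\Omega^j\Phi\|_2\le C\,2^j\Big(1+\sqrt{2(k+p+2j)}\Big)^{p+j}.$$
Hence $\sum_jt^j\|\Omega^j\Phi\|_2/j!<\infty$ for all $t$, so every polynomial is an analytic vector. By Nelson's theorem [16], a symmetric operator with a dense set of analytic vectors is essentially self-adjoint. Thus the polynomials are a core for $A$. By truncation and dominated convergence, so are those with bounded $\varphi$. In particular, the latter are dense in $\mathcal D^*$ for the form norm.

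For bounded $\varphi$, Lemma 7.1 gives
$$\mathcal E(\Phi,\Phi)\le4\|\varphi\|_\infty\|L_k\|_2\|\Phi\|_2.$$
Each bounded $\varphi$ is a limit of uniformly bounded Lipschitz functions, in $L^2$ of the law of the distance matrix. So polynomials with bounded Lipschitz $\varphi$ are also dense in $\mathcal D^*$.

These polynomials are Lipschitz with respect to $\Delta$. Indeed, if $\Delta(T_1,T_2)<\varepsilon$, then samples of size $k$ from the two trees can be coupled so that, outside an event of probability at most $k\varepsilon$, corresponding distances differ by at most $3\varepsilon$. Therefore $\mathcal D=\mathcal D^*$.

(ii) By Theorem 3.2 and Corollary 6.3, the transition operators $P_t$ of $X$ form a contraction semigroup on $L^2(\mathbf P)$. Let $\varphi$ be bounded, and fix $T$ and $x$.

If $\operatorname{span}(x)$ has no cut up to time $t$, the distances between the $x_i$ are unchanged. Suppose instead that it has a cut $u$ with target $x_{k+1}$, and that $\operatorname{span}(x,x_{k+1})$ has no other cut. Then the distances are given by the single move $(u,x_{k+1})$. This second case occurs with measure $te^{-tL_{k+1}}\mu(du)\nu(dx_{k+1})$. The remaining cases have probability at most $t^2\int L_{k+1}^2\,\nu(dx_{k+1})$. Consequently,
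$$|P_t\Phi-\Phi-t\Omega\Phi|(T)\le4\|\varphi\|_\infty\,t^2\int L_{k+1}^2\,d\nu^{\otimes(k+1)}.$$

The last integral belongs to $L^2(\mathbf P)$. So $(P_t)$ is strongly continuous, and its generator $A'$ agrees with $A$ on a core. Since $A'$ is closed, it extends $A$. Since $1-A$ is surjective and $1-A'$ is injective, $A'=A$.

By (i), the Hunt process of [10] therefore has the $L^2$ semigroup $(P_{2t})$. With initial law $\mathbf P$, it and $(X_{2s})$ are càdlàg and have the same finite-dimensional distributions. Conditioning on the initial tree finishes the proof. □

**8. The stationary process is ergodic.** The total length of $X_s$ is constant, and length is lower semicontinuous on $\mathbf T^{\rm wt}$. So the law of $X_s$ cannot approach $\mathbf P$ if the initial tree has finite length. We show that it does so from almost every initial tree.

THEOREM 8.1. *For $f\in L^2(\mathbf P)$, we have $P_tf\to\int f\,d\mathbf P$ in $L^2(\mathbf P)$ as $t\to\infty$. For $\mathbf P$-almost every initial tree, the law of $X_t$ converges weakly to $\mathbf P$ on $\mathbf T^{\rm wt}$.*

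PROOF. By the spectral theorem, the first assertion follows if every $f$ with $\mathcal E(f,f)=0$ is constant. By truncation we may assume that $f$ is bounded.

For $k\ge3$, let $g_k(\sigma,\ell)$ be the conditional expectation of $f(T)$ given the labeled shape $\sigma$ and the edge lengths $\ell$ of the span of $k$ samples. It is invariant under relabeling. Under $\mathbf M_{k-1}$, with $v$ as the $k$th sample, $g_k$ is also the conditional expectation of $f(T)$ given all distances between $x_1,\dots,x_{k-1},v,u$. The involution $\iota$ preserves the measure, this $\sigma$-field and, since $\mathcal E(f,f)=0$, the function $f(T)$. Hence it preserves $g_k$ almost everywhere.

We spell out what this means. Let $e_v$ be the edge ending at the leaf $v$, and let $e$ be any other edge. Put $u$ on $e$ at distance $\alpha<\ell_e$ from the end nearer to $v$. The new shape $\sigma'$ is obtained by exchanging the leaf $v$ with the subtree beyond $e$. The two lengths $\ell_e,\ell_{e_v}$ become $\alpha$ and $\ell_e+\ell_{e_v}-\alpha$, and the other lengths are unchanged.

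The new tree depends on $\ell_e$ and $\ell_{e_v}$ only through their sum, and any two positive values of $\ell_e$ admit a common interval of values of $\alpha$. By fact (b) and Fubini's theorem, $g_k(\sigma,\cdot)$ therefore depends, almost everywhere, on these two lengths only through their sum. Varying $e$, we see that its distributional derivatives vanish in all directions that preserve total length. So $g_k(\sigma,\cdot)$ is almost everywhere a function of $L_k$, and it is the same function for $\sigma$ and $\sigma'$.

Suppose that some subtree hanging from a longest path of $\sigma$ is not a single leaf. Exchanging it with an end leaf of that path increases the number of edges in a longest path. Repeating this, we reach a caterpillar, that is, a shape whose internal vertices all lie on one path. Any two caterpillars differ by a relabeling. Thus $g_k$ is a function of $L_k$ alone.

By martingale convergence, $g_k\to f(T)$ almost surely. Hence $f(T)$ agrees almost surely with a tail variable of the random walk $(L_k^2/2)$. It is constant by the Hewitt–Savage law.

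For the second assertion, we use Stein's maximal inequality for symmetric Markov semigroups, $\|\sup_t|P_tf|\|_2\le C\|f\|_2$ ([17], Chapter III). If $f$ is bounded, continuous and centered, then $t\mapsto P_tf(T)$ is right-continuous for almost every $T$, and
$$\Big\|\sup_{t\ge s}|P_tf|\Big\|_2\le C\|P_sf\|_2\to0\qquad\text{as }s\to\infty.$$
So $P_tf\to0$ almost everywhere. Apply this to a countable convergence-determining family. □
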